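\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\lst}{\le_{\rm st}}
\begin{document}

\title{\bf The Universal Law of Sign Changes in a Discrete Non-Markovian Sequence Is Extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The number $m$ of sign changes in $n$ steps of the sequence $\psi_i=\phi_i+\phi_{i-1}$ has a universal distribution $P^*_m(n)$ when the independent and identically distributed noises $\phi_i$ are symmetric and continuous. We remove both assumptions. We prove that $\sum_{m\ge j}P_m(n)\le\sum_{m\ge j}P^*_m(n)$ for every noise distribution, every $n$ and every $j$, and that the two distributions coincide only for symmetric continuous noise. For arbitrary noise the partial survival exponent is $\theta_d(p)=\log[S^{-1}(\sqrt{1-p^2})/\sqrt{1-p^2}]$, where $S$ is a noise dependent entire function that replaces the sine. Any asymmetry or atom pushes $\theta_d(p)$ strictly below its universal value for all $0\le p<1$. We also prove that giving the two terms unequal weights, with the noise kept symmetric and continuous, moves the whole distribution of $m$ the other way. The results apply to an Ising spin glass chain at any temperature and with any bond distribution.
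\end{abstract}

\maketitle

How often a correlated random signal changes sign is one of the basic questions in the theory of persistence \cite{BMS}. If $P_m(n)$ is the probability of $m$ sign changes in $n$ steps, the generating function ${\tilde P}(p,n)=\sum_m P_m(n)p^m$ typically behaves as $\exp[-\theta_d(p)n]$. The partial survival exponent $\theta_d(p)$ \cite{MB} reduces to the persistence exponent at $p=0$ and encodes the large deviations of $m$. Even for Gaussian signals it is usually accessible only through expansions \cite{EMB}.

A notable exception is the moving sum of Majumdar and Dhar \cite{MD},
\begin{equation}
\psi_i=\phi_i+\phi_{i-1},\qquad i=1,\dots,n+1,
\label{psi}
\end{equation}
where the $\phi_i$ are independent with a common distribution $\rho$. Majumdar \cite{M} showed that $P_m(n)$ is the same for all symmetric and continuous $\rho$. We mark this universal case by a star. He found $\langle m^*\rangle=n/3$ and
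\begin{equation}
\theta_d^*(p)=\log\left[\frac{\sin^{-1}\sqrt{1-p^2}}{\sqrt{1-p^2}}\right].
\label{star}
\end{equation}
The occupation time was then obtained under the same hypothesis \cite{MDean}. Later work on two-term moving averages with other noises has concentrated on persistence. The exponent has been characterized as an eigenvalue \cite{AMZ}, and exact formulas have been found for asymmetric uniform and Laplace noise \cite{AR1,AR2}. For random walks, the universal Sparre Andersen law is known to survive as a sharp inequality when the symmetric steps have atoms \cite{BB,IY}. We know of no corresponding comparison for the distribution $P_m(n)$.

Here we show that $P^*_m(n)$ is the exact upper envelope over all noises. From now on $\rho$ is an arbitrary probability distribution on the real line. The sign of $\psi_i$ is $+$ if $\psi_i>0$ and $-$ otherwise. Crossings of any other level are included, by shifting $\rho$. We write $X\lst X'$ if ${\rm Prob}(X\ge j)\le{\rm Prob}(X'\ge j)$ for all $j$. Our results are the following.

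$\bullet$ For every $\rho$ and every $n$,
\begin{equation}
m\lst m^*,\qquad\text{that is,}\qquad \sum_{m\ge j}P_m(n)\le\sum_{m\ge j}P_m^*(n)\quad\text{for all } j .
\label{main}
\end{equation}
If the two distributions agree for even one $n\ge1$, then $\rho$ is symmetric and continuous.

$\bullet$ For every $\rho$, with $S$ the entire function in Eq.~(\ref{Sc}) below and $S^{-1}$ denoting the smallest positive preimage,
\begin{equation}
\theta_d(p)=\log\left[\frac{S^{-1}(\sqrt{1-p^2})}{\sqrt{1-p^2}}\right],\qquad 0\le p<1 .
\label{theta}
\end{equation}
Equation~(\ref{root}) extends this to $p\ge1$. Unless $\rho$ is symmetric and continuous, $\theta_d(p)<\theta_d^*(p)$ for all $0\le p<1$ and $\theta_d(p)>\theta_d^*(p)$ for all $p>1$.

$\bullet$ For every $\rho$ and $n$, the number of upward sign changes is distributed as a sum of independent Bernoulli variables.

$\bullet$ Let $m_\epsilon$ count the sign changes of $\phi_i+\epsilon\phi_{i-1}$, with symmetric continuous noise. For every real $\epsilon$ and every $n$,
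\begin{equation}
m^*\lst m_\epsilon\lst n-m^* ,
\label{eps}
\end{equation}
and the two bounds are attained at $\epsilon=1$ and $\epsilon=-1$.

The main result is Eq.~(\ref{main}). The closest earlier inequality known to us is that of Wagner and Welzl \cite{WW}: among absolutely continuous distributions, the symmetric ones maximize the probability that a random convex hull contains the origin. Applied to signed points on the moment curve, it yields the single case $j=n$. We will not use it. Our proof joins a given noise to a symmetric one by a path of noise distributions, and shows that every tail probability of $m$ is monotonic along the path. Its tools are classical: the cluster method \cite{GJ}, which has been applied to one-dependent sequences in Ref.~\cite{PY}, Hermite--Biehler functions and their continued fractions \cite{Levin,dB}, and the reality of the zeros of hard rod partition functions \cite{HL,CS,Stanley}.

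We first need the generating functions. A string of $N=n+2$ noise variables produces a word of $N-1$ signs, whose distribution is invariant under reversal. Let $a_N^\pm$ be the probability that this word alternates and begins with $\pm$, with $a_0^\pm=a_1^\pm=1$. For odd $N$, reversal gives $a_N^+=a_N^-\equiv a_N$. Define
\begin{equation}
S(w)=\sum_{k\ge0}(-1)^ka_{2k+1}w^{2k+1},\qquad c_\pm(w)=\sum_{k\ge0}(-1)^ka^\pm_{2k}w^{2k},\qquad c=\frac{c_++c_-}{2}.
\label{Sc}
\end{equation}
For every $\rho$ one has $S=w+O(w^3)$ and $c=1-w^2/2+O(w^4)$. Throughout we put
\[
q=p^2,\qquad y=q-1,\qquad s=\sqrt{1-q},\qquad w=sz,\qquad \Delta=1-S(w)/s .
\]
Then $\Delta$ and $c_\pm$ are series in $z$ whose coefficients are polynomials in $q$.

Let $U$ and $D$ count the pairs $-+$ and $+-$ in the word, and let $R_\pm$ count its maximal runs of $\pm$. All four vanish for $N=0,1$. Expand $q^U=(1+y)^U$ as a sum over sets of marked pairs $-+$. Such pairs cannot overlap. A maximal cluster of $k$ abutting marked pairs involves $2k+1$ consecutive noise variables, and different clusters involve disjoint variables. The $N$ variables are therefore tiled by independent blocks of length $2k+1$ and weight $y^ka_{2k+1}$, with $k\ge0$. The generating function of one block is $1-\Delta$. To count $R_+$, put a fictitious $-$ in front of the word, which allows an initial block of length $2k$ and weight $y^ka^+_{2k}$. The same works for $R_-$ with the signs exchanged. Hence
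\begin{equation}
Y\equiv\sum_{N\ge1}z^N\langle q^U\rangle=\frac1\Delta-1=\frac{S}{s\Delta},\qquad \sum_{N\ge0}z^N\langle q^{R_\pm}\rangle=\frac{c_\pm}{\Delta}.
\label{Y}
\end{equation}

Checking even and odd $m$ separately, one finds for a nonempty word
\[
q^U+q^D-q^{R_+}-q^{R_-}=s^2q^{\lfloor m/2\rfloor},\qquad q^{R_+}+q^{R_-}-q(q^U+q^D)=s^2q^{\lceil m/2\rceil}.
\]
Since $U$ and $D$ have the same distribution, it follows that
\begin{equation}
L\equiv\sum_{N\ge2}z^N\langle q^{\lfloor m/2\rfloor}\rangle=\frac{2(1-c)}{s^2\Delta},\qquad
G\equiv2+2z+\sum_{N\ge2}z^N\langle q^{\lceil m/2\rceil}\rangle=\frac{2(c-q)}{s^2\Delta}.
\label{LG}
\end{equation}
Using $(1+p)p^m=pq^{\lfloor m/2\rfloor}+q^{\lceil m/2\rceil}$, we obtain the full distribution,
\begin{equation}
\sum_{n\ge0}{\tilde P}(p,n)z^{n+2}=\frac{2(p+c)}{(1+p)^2\Delta}-\frac{2(1+z)}{1+p}.
\label{full}
\end{equation}
We will see that $S^*=\sin w$ and $c^*=\cos w$. Equation~(\ref{full}) is then equivalent to the classical enumeration of permutations by alternating runs \cite{Zhuang}.

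We next find out which functions $S$ and $c_\pm$ can occur. To prove Eq.~(\ref{main}) it is enough to treat noise with finitely many values. Indeed, if $\phi$ is replaced by $\lfloor k\phi\rfloor/k$, clipped to $[-k,k]$, then almost surely the word is unchanged for all large $k$. A further small negative shift makes the values nonzero and of distinct moduli, without changing any sign.

Extend Eq.~(\ref{Sc}) to unnormalized $\rho$ by using product measures, so that $a_1$ is the total mass. We can then build $\rho$ by adding its atoms in order of increasing modulus, starting from $S=0$ and $c_\pm=1$. A new positive value forces both adjacent signs to be $+$, so it can occur only at an end of an alternating word. If its mass is $\alpha$, this gives
\begin{equation}
S\to S+\alpha wc_-,\qquad c_+\to c_+-2\alpha wS-\alpha^2w^2c_-,\qquad c_-\to c_- .
\label{add}
\end{equation}
For a negative value, $c_+$ and $c_-$ are exchanged. In matrix form, the rule reads $\Sigma\to X^T\Sigma X$ with
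\[
\Sigma=\begin{pmatrix}c_-&iS\\ iS&c_+\end{pmatrix},\qquad X=\begin{pmatrix}1&i\alpha w\\0&1\end{pmatrix}\ \text{or its transpose}.
\]
Thus $\det\Sigma=1$. With $d=(c_+-c_-)/2$, this says
\begin{equation}
c_+c_-+S^2=1,\qquad c^2+S^2=1+d^2 .
\label{det}
\end{equation}
Moreover $E\equiv c+iS=(e_1^2+e_2^2)/2$, where $(e_1,e_2)^T$ is obtained by applying the matrices $X$ to $(1,1)^T$. Each $X$ adds $i\alpha w$ to $e_1/e_2$ or to $e_2/e_1$. For ${\rm Im}\,w\le0$ these ratios therefore keep a positive real part and never equal $\pm i$. Hence all zeros of the polynomial $E$ lie in the open upper half plane.

Suppose instead that we add a symmetric continuous shell of mass $\tau$ outside all the atoms. To first order in the added mass, Eq.~(\ref{add}) gives $\partial_\tau S=wc$ and $\partial_\tau c_\pm=-wS$. The shell thus multiplies $E$ by $e^{i\tau w}$ and leaves $d$ unchanged. In particular $E^*=e^{iw}$ and $d^*=0$.

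There is a converse to Eq.~(\ref{add}). Take real polynomials $c_\pm$ (even, equal to $1$ at the origin) and $S$ (odd) that obey $c_+c_-+S^2=1$. Suppose that the zeros of $S$ are real and simple, with $c_\pm S'>0$ at each of them. Then these polynomials come from a finite set of atoms.

To see this, note that by parity and degree one of $c_\pm$, say $c_-$, has lower degree than $S$. So $c_-/S$ is a sum of simple real poles with positive residues. It decreases between consecutive poles, and its zeros $w_l$ interlace them. Consequently
\[
\frac{S}{c_-}=\alpha w-\sum_l\frac{r_l}{w-w_l},\qquad \alpha>0,\quad r_l>0 .
\]
Undo Eq.~(\ref{add}) with this $\alpha$. If the sum is empty, we reach $S=0$ and $c_\pm=1$. Otherwise the new $S/c_-$ is $-\sum_l r_l/(w-w_l)$, which increases between its poles. The new $S$ then has lower degree and only real simple zeros, at which $c_-S'>0$. Since $c_+c_-=1$ at these zeros, also $c_+S'>0$ there. Induction on the degree proves the converse.

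We can now construct the path. Fix a noise with finitely many values, and let $d$ be its polynomial. It has $d(0)=0$, and $d\not\equiv0$ because $E$ is not constant. For $0<t\le1$ define
\[
b_t(w)=\prod_\zeta(1-w/\zeta)={\hat c}(w)+i{\hat S}(w),
\]
where $\zeta$ runs over the zeros of $1+t\,d(w)^2$ in the upper half plane. These zeros are symmetric under $\zeta\to-\bar\zeta$. Hence ${\hat c}$ and ${\hat S}$ are real polynomials, even and odd respectively, with ${\hat c}^2+{\hat S}^2=1+td^2$. The degree of $b_t$ is the even number $\deg d$. Its coefficients are smooth in $t$, since no $\zeta$ meets the real axis. Also $b_1=E$, and $b_t\to1$ as $t\to0$.

Each factor of $b_t$ has the form $1+i\kappa w$ with ${\rm Re}\,\kappa>0$, and $\int_{-\infty}^{\infty}\log(1+\kappa^2w^2)w^{-2}dw=2\pi\kappa$. Therefore
\[
{\hat S}'(0)=\frac1{2\pi}\int_{-\infty}^{\infty}\log[1+t\,d(w)^2]\,\frac{dw}{w^2},
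\]
which increases strictly from $0$ to $1$ as $t$ goes from $0$ to $1$. Our path is
\begin{equation}
c+iS=e^{i\tau w}b_t(w),\qquad \tau=1-{\hat S}'(0),
\label{path}
\end{equation}
where $c$ and $S$ now depend on $t$, while $d$ stays the fixed polynomial.

Both $b_t$ and $e^{i\tau w}b_t$ have a smaller modulus at $w$ than at $-w$ when ${\rm Im}\,w>0$. On the real axis their phases have positive derivatives. Their even and odd parts thus have only real, simple and interlacing zeros, with $cS'-Sc'>0$ on the real axis, and likewise for ${\hat c}$ and ${\hat S}$. At a zero of ${\hat S}$ the two numbers ${\hat c}\pm\sqrt t\,d$ have product $1$, so they share the sign of ${\hat c}$. By the converse above, ${\hat S}$ and ${\hat c}\pm\sqrt t\,d$ come from atoms of total mass $1-\tau$. Adding a shell of mass $\tau$ shows that Eq.~(\ref{path}) belongs to a true probability distribution for every $t$. The corresponding distribution of $m$ moves continuously from $P^*_m(n)$ at $t=0$ to $P_m(n)$ at $t=1$.

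Fix $0<t<1$. Let $\mu_1<\nu_1<\mu_2<\nu_2<\cdots$ be the positive zeros of $c$ (the $\mu_j$) and of $S$ (the $\nu_k$). Put $x_j=\mu_j^{-2}$ and $\xi_k=\nu_k^{-2}$. Hadamard's factorization gives
\begin{equation}
c=\prod_j(1-x_jw^2),\qquad S=w\prod_k(1-\xi_kw^2).
\label{prod}
\end{equation}
Let $f_j=c/(1-x_jw^2)$ and $g_k=S/[w(1-\xi_kw^2)]$, and denote $\partial_t$ by a dot. We claim that
\begin{equation}
\dot S=w^3\sum_jA_jf_j,\qquad \dot c=-w^4\sum_kB_kg_k,\qquad A_j,B_k\ge0,\qquad \sum_jA_j\ge\sum_kB_k .
\label{vel}
\end{equation}

The even functions $\dot S/(w^3c)$ and $-\dot c/(w^3S)$ are regular at the origin. On the circles $|w|=(k+\frac14)\pi/\tau$ with $k$ large, Eq.~(\ref{path}) shows that $|c|$ and $|S|$ exceed a constant times $|w|^{\deg d}e^{\tau|{\rm Im}\,w|}$. The derivatives $\dot c$ and $\dot S$ are at most $O(|w|)$ times this quantity. Both functions therefore tend to zero on these circles, and by Cauchy's theorem they equal the sums of their polar parts. This gives the two expansions in Eq.~(\ref{vel}). Differentiating $c^2+S^2=1+td^2$ gives $2(c\dot c+S\dot S)=d^2$, which fixes the residues. One finds that $A_j$ and $B_k$ are the values of
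\[
\frac{d^2}{w^4(cS'-Sc')}\ge0
\]
at $\mu_j$ and $\nu_k$ respectively. The $w^4$ term of the same identity gives $2(\sum A_j-\sum B_k)=[d''(0)/2]^2\ge0$. This proves Eq.~(\ref{vel}).

For series in $z$ and $q$, write $F\succeq F'$ if all coefficients of $F-F'$ are nonnegative. The next step is the following positivity property:
\begin{equation}
h/\Delta\succeq0\quad\text{whenever $h$ is obtained from $c$ or $S/w$ by deleting any set of factors in Eq.~(\ref{prod}).}
\label{pos}
\end{equation}
It rests on the hard rod recursion
\begin{equation}
v_0=1,\qquad v_j=v_{j-1}+\kappa_j\,y\,v_{\ell(j)},
\label{rod}
\end{equation}
where $\kappa_j\ge0$, $0\le\ell(j)<j$, and $\ell(j)$ is nondecreasing. All zeros of the polynomials $v_j(y)$ are real and negative. This is known \cite{CS,Stanley}, and the proof is short. Let $y$ have argument $\omega\in(0,\pi)$. We show by induction that the $v_j$ are nonzero, with nondecreasing arguments and $\arg v_j\le\arg v_{\ell(j)}+\omega$. By the induction hypothesis, the argument of $yv_{\ell(j)}$ exceeds that of $v_{j-1}$ by an amount between $0$ and $\omega$. The sum in Eq.~(\ref{rod}) is then nonzero and its argument lies between these two, as required. So there are no nonreal zeros, and clearly there are none with $y\ge0$.

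To apply this, write $h=\prod_i(1+\eta_iyz^2)$ with the $\eta_i\ge0$ in decreasing order. Interlacing gives $\eta_{i+1}\le\xi_i$. For the moment keep only $K$ factors in $S/w$ and $K+1$ factors in $h$. Let $\Pi_k=\prod_{i\le k}(1+\xi_iyz^2)$, so that $\Delta=1-z\Pi_K$. For $0\le k\le K$, let $v_{NK+k}$ be the coefficient of $z^N$ in $\Pi_k/\Delta$. The two definitions of $v_{(N+1)K}$ agree, because $1/\Delta=1+z\Pi_K/\Delta$. We have $v_j=1$ for $j\le2K$, and for $N\ge2$ and $1\le k\le K$,
\[
v_j=v_{j-1}+\xi_k\,y\,v_{j-1-2K},\qquad j=NK+k .
\]
This is of the form (\ref{rod}).

If $k<i$, then $\eta_{i+1}\le\xi_{k+1}$, so $(1+\eta_{i+1}yz^2)\Pi_k$ is a convex combination of $\Pi_k$ and $\Pi_{k+1}$. By induction, $h/(1+\eta_1yz^2)$ is a convex combination of $\Pi_0,\dots,\Pi_K$. Since $\Pi_k=1+yz^2\sum_{l<k}\xi_{l+1}\Pi_l$, it follows that $h=1+yz^2\sum_{k=0}^K\gamma_k\Pi_k$ with $\gamma_k\ge0$. For $N\ge2$, the coefficient of $z^N$ in $h/\Delta$ is therefore
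\[
v_{NK}+y\sum_{k=0}^K\gamma_k\,v_{(N-2)K+k}.
\]
This is what one gets by continuing the same recursion for $K+1$ steps beyond $v_{NK}$, with weights $\gamma_0,\dots,\gamma_K$. Its zeros are thus real, with $q<1$. The polynomial has degree at most $N/2$ and equals $1$ at $q=1$, so this remains true as $K\to\infty$. For $N=0,1$ the coefficient is simply $1$.

It remains to exclude zeros with $0<q<1$. For such $q$, Eq.~(\ref{Y}) shows that $c/\Delta$ and $S/(w\Delta)=Y/z$ have strictly positive coefficients in $z$. Deleting a factor multiplies them by a series $1/[1-\eta(1-q)z^2]$, which cannot decrease any coefficient. All zeros therefore have $q\le0$, and Eq.~(\ref{pos}) follows.

The choice $h=1$ shows that $\langle q^U\rangle$ has only real nonpositive zeros, so it is a product of Bernoulli generating functions. This property passes to $t=1$ and then to arbitrary $\rho$, which proves our third result.

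We now turn to the monotonicity along the path. Put $F_j=f_j/\Delta$ and $V_k=zg_k/\Delta$. Both are $\succeq0$ by Eq.~(\ref{pos}). Equations~(\ref{LG}) and (\ref{vel}) give
\begin{align}
-\partial_t\log\Delta&=s^2z^3\sum_jA_jF_j,\label{dD}\\
\dot L/s^2&=z^3\Big[L\sum_jA_jF_j+2\sum_kB_kV_k\Big],\label{dL}\\
\dot G/s^2&=z^3\Big[G\sum_jA_jF_j-2\sum_kB_kV_k\Big].\label{dG}
\end{align}
Since $s^2=1-q$, the coefficients of $z^{n+2}q^r$ in $L/s^2$ and $G/s^2$ are ${\rm Prob}(m\le2r+1)$ and ${\rm Prob}(m\le2r)$ respectively. The right side of Eq.~(\ref{dL}) is $\succeq0$, which proves Eq.~(\ref{main}) for all even $j$. For odd $j$ we must control the minus sign in Eq.~(\ref{dG}). Because $\sum A_j\ge\sum B_k$, it suffices to show that every $F_j$ and every $V_k$ satisfy
\begin{equation}
2F_j\succeq G,\qquad V_k\preceq\frac{Y}{1-\pi^2/27},\qquad G^2\succeq4\Big(1+\frac2\pi\Big)Y .
\label{three}
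\end{equation}
Indeed, $(1-\pi^2/27)^{-1}<1.58<1.63<1+2/\pi$, so these bounds give $GF_j\succeq G^2/2\succeq2V_k$.

For the first bound, substitute $c=(1-x_jw^2)f_j$ into Eq.~(\ref{LG}). This gives
\[
F_j-\frac G2=\frac{z^2}{\Delta}\Big[x_jf_j+q\,\frac{1-f_j}{w^2}\Big],\qquad
\frac{1-f_j}{w^2}=\sum_{i\ne j}x_i\prod_{l<i,\;l\ne j}(1-x_lw^2),
\]
and Eq.~(\ref{pos}) applies to every term.

For the other two bounds we need some facts about persistence. Let $u_N^\pm$ be the probability that all $N-1$ signs are $\pm$, with $u_0^\pm=u_1^\pm=1$. For $a,b\ge1$ one has $u^\pm_{a+b}\le u^\pm_au^\pm_b\le u^\pm_{a+b-1}$. The left inequality comes from dropping one constraint. The right one is Harris' inequality \cite{Harris}, which states that two increasing (or two decreasing) events of independent variables are nonnegatively correlated. Hence $\lambda_\pm=\lim(u_N^\pm)^{1/N}$ exist, and
\begin{equation}
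\lambda_\pm^N\le u_N^\pm\le\lambda_\pm^{N-1},\qquad N\ge1 .
\label{fek}
\end{equation}
Let $Z_\pm=\sum_Nu_N^\pm z^N$. At $q=0$, Eqs.~(\ref{Y}), (\ref{LG}) and (\ref{det}) give
\begin{equation}
Z_\pm=\frac{c_\mp}{1-S},\qquad Z_++Z_-=G,\qquad Z_+Z_-=1+2Y .
\label{Z}
\end{equation}
So at $q=0$ the series $Y$ has radius of convergence $1/\max\lambda_\pm$. In the universal case $Z^*_\pm=\cos z/(1-\sin z)$, and both rates equal $\lambda^*=2/\pi$.

For the second bound, place the $N$ noise variables on a ring, and let $C_N(q)=\langle q^U\rangle$ for the cyclic word. The signs cannot alternate all the way round an even ring, because the even-numbered and the odd-numbered $\psi_i$ have the same sum. The tiling argument therefore applies to the ring, and gives $-\log\Delta=\sum_{N\ge1}C_N(q)z^N/N$. By Eq.~(\ref{dD}), $C_N(0)$ is nondecreasing in $t$. At $t=0$ we have $-\partial_z\log(1-\sin z)=Z_+^*$, so Eq.~(\ref{fek}) gives $C_N(0)\ge(\lambda^*)^{N-1}$ for all $t$. It follows that
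\begin{equation}
\frac{1-\lambda^*z}{\Delta}=\exp\sum_{N\ge1}\frac{C_N(q)-(\lambda^*)^N}{N}\,z^N\succeq0,\qquad\text{hence}\qquad zY\preceq\frac\pi2\,Y .
\label{shift}
\end{equation}

Next, $c^2+S^2\ge1$ on the real axis and $0<\mu_1<\nu_1$. So Eq.~(\ref{prod}) gives
\[
1\le S(\mu_1)\le\mu_1(1-\xi_1\mu_1^2)\le\frac{2}{\sqrt{27\xi_1}},
\]
that is, $\xi_1\le4/27$. Finally $V_k=Y+\xi_k(1-q)z^2V_k\preceq Y+\frac4{27}z^2V_k$. Iterating this and using Eq.~(\ref{shift}), we get $V_k\preceq Y\sum_{l\ge0}(\pi^2/27)^l$, which is the second bound.

We check the third bound separately for each power $q^r$. For $r=0$, suppose without loss of generality that $\lambda_+\ge\lambda_-$. Equations~(\ref{Z}) and (\ref{shift}) show that $\lambda_+\ge\lambda^*$, and then Eq.~(\ref{fek}) gives $Z_+\succeq\lambda^*Z_-$. Squaring the difference gives $Z_+^2+Z_-^2\succeq2\lambda^*Z_+Z_-$. By Eq.~(\ref{Z}), $G^2\succeq4(1+\lambda^*)Y$ at $q=0$.

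For $r\ge1$ we may take $N\ge3$. By reversal symmetry, the coefficient of $z^Nq^r$ in $8Y$ is
\[
4P_{2r-1}(n)+8P_{2r}(n)+4P_{2r+1}(n).
\]
Write $G=\sum_NG_Nz^N$. The coefficient of $z^N$ in $G^2$ is $\sum_{a=0}^NG_aG_{N-a}$. The terms $a=0$ and $a=N$ together give $4\langle q^{\lceil m/2\rceil}\rangle$. For $0<a<N$, erase the $a$-th sign of the word. This leaves two independent pieces, with $m'$ and $m''$ sign changes. The corresponding term is $\langle q^{\lceil m'/2\rceil+\lceil m''/2\rceil}\rangle$, counted twice when $a=1$ or $a=N-1$. The weight with which a word contributes to $q^r$ is therefore bounded below as follows.

(i) If $m=2r-1$, the terms $a=0,N$ give weight $4$.

(ii) If $m=2r$, these terms give weight $4$, and $a=1,N-1$ give another $4$.

(iii) If $m=2r+1\ge3$, erase either of the two signs forming the first change, or either of the two forming the last change. These are four distinct positions. In each case one piece has no change and the other has $2r-1$ or $2r$. This gives weight $4$.

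Thus $G^2$ dominates $8Y$ in all powers $q^r$ with $r\ge1$. This establishes Eq.~(\ref{three}) and completes the proof of Eq.~(\ref{main}).

We next settle the case of equality by computing the mean for arbitrary $\rho$. Order the noise values by modulus. Rank a negative value above a positive one of the same modulus, count zero as negative, and break the remaining ties by independent uniform labels. Each $\phi_i$ then has a quantile $u_i$, uniform on $[0,1]$, and a sign $\sigma_i=\pm1$. The sign of $\psi_i$ is that of whichever of $\phi_{i-1},\phi_i$ has the larger quantile. Let $\Gamma(u)=\langle\sigma_0\,{\bf 1}(u_0>u)\rangle$, so that $-\Gamma'(u)$ is the mean sign at quantile $u$. Given $(u_1,\sigma_1)$, the signs of $\psi_1$ and $\psi_2$ are independent, each with mean $\Gamma(u_1)+u_1\sigma_1$. Their product has average $\int_0^1(\Gamma^2-2u\Gamma\Gamma'+u^2)\,du=\frac13+2\int_0^1\Gamma^2du$. Hence
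\begin{equation}
\frac{\langle m\rangle}{n}=2a_3=\frac13-\int_0^1\Gamma(u)^2\,du .
\label{mean}
\end{equation}
The value $1/3$ requires $\Gamma\equiv0$. An atom would make the sign constant on an interval of quantiles, which rules this out. In the absence of atoms, $\Gamma\equiv0$ means exactly that $\rho$ is symmetric.

We now derive the partial survival exponent. Equation~(\ref{main}) with $j=n$ gives $a_N^++a_N^-\le2/N!$, so $S$ and $c_\pm$ are entire. Erasing one sign removes at most two changes and leaves two independent words. For $p>0$, $\log{\tilde P}$ is therefore additive in $N$ up to a bounded error, and $\theta_d(p)=-\lim n^{-1}\log{\tilde P}(p,n)$ exists. Since $|m-2U|\le1$, the radius of convergence of $Y$ is $e^{\theta_d(p)}$. For $p=0$ the same follows from Eqs.~(\ref{fek}) and (\ref{Z}), the latter extending to every $\rho$ by approximation. The series $Y$ has nonnegative coefficients, so by Pringsheim's theorem its radius of convergence is the first positive zero of $\Delta$. Thus for all $p\ge0$, $z=e^{\theta_d(p)}$ is the smallest positive root of
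\begin{equation}
\sum_{k\ge0}a_{2k+1}(p^2-1)^kz^{2k+1}=1 .
\label{root}
\end{equation}
For $p<1$ this is Eq.~(\ref{theta}).

Suppose that $\rho$ is asymmetric or has an atom, so that $\delta=\frac16-a_3>0$ by Eq.~(\ref{mean}). For $p>1$, no term of Eq.~(\ref{root}) exceeds its universal value, and the cubic term is strictly smaller. Hence $\theta_d(p)>\theta_d^*(p)$.

For a fixed $p<1$, return to the path and integrate Eq.~(\ref{dD}) over $t$. The $w^3$ term of Eq.~(\ref{vel}) gives $\int_0^1\sum_jA_j\,dt=\delta$. We have also shown that $2F_j\ge G\ge G^*$, coefficient by coefficient in $z$. In the same sense, therefore,
\[
\frac1\Delta\ge\frac1{\Delta^*}\exp\Big[\frac{\delta}{2}\,s^2z^3G^*(z)\Big].
\]
This inequality between coefficients passes to arbitrary $\rho$. By Eq.~(\ref{LG}), $G^*$ has a pole at $z^*=e^{\theta_d^*(p)}$, so the right side diverges faster than any power as $z\uparrow z^*$. The meromorphic function $1/\Delta$ cannot do that, so its series must diverge before $z^*$. Hence $\theta_d(p)<\theta_d^*(p)$.

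As an example, let $|\phi|$ be continuous, and let $\phi$ be positive with probability $\chi\in(0,1)$ independently of $|\phi|$. Put $\beta=2\sqrt{\chi(1-\chi)}$. Adding the mass $\tau$ gradually in Eq.~(\ref{add}) gives $\partial_\tau^2S=-\beta^2w^2S$, so that $S=\sin(\beta w)/\beta$ and
\[
\theta_d(p)=\log\left[\frac{\sin^{-1}(\beta\sqrt{1-p^2})}{\beta\sqrt{1-p^2}}\right].
\]
At $\beta=1$ this is Eq.~(\ref{star}). At $p=0$ it agrees with the decay rate found in Ref.~\cite{AR2} for the more probable sign of asymmetric Laplace noise.

We now consider unequal weights and prove Eq.~(\ref{eps}). Let $\epsilon>0$. Reversal and rescaling exchange $\epsilon$ and $1/\epsilon$, so we may take $\epsilon\ge1$. Call step $i$ a rise if $|\phi_i|>\epsilon|\phi_{i-1}|$. The sum $\phi_i+\epsilon\phi_{i-1}$ has the sign of $\phi_i$ at a rise, and almost surely the sign of $\phi_{i-1}$ otherwise. Two consecutive sums take their sign from the same variable exactly at a peak, meaning a rise followed by a non-rise. If there are $W$ peaks, then given the moduli, $m_\epsilon$ is binomial with $n-W$ trials and success probability $1/2$. To obtain $m^*\lst m_\epsilon$ it is thus enough to show $W\lst W^*$, where $W^*$ counts the peaks at $\epsilon=1$.

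By approximation, we may let the moduli take finitely many values $b_1<\dots<b_K$, with probabilities $\kappa_j$. Define
\[
Q(y)=1+y+\sum_{N\ge2}y^N\,{\rm Prob}(\text{steps $1,\dots,N-1$ are all rises}).
\]
Sorting the chains of values according to their largest member shows that $Q=v_K$ in Eq.~(\ref{rod}), with $\ell(j)$ the number of $l$ such that $\epsilon b_l<b_j$. Hence $Q=\prod_l(1+\alpha_ly)$, with $\alpha_l>0$ and $\sum_l\alpha_l=1$. Separated blocks of steps are independent, so by inclusion--exclusion $Q$ determines the distribution of the whole pattern of rises \cite{BDF}.

Now consider the strict ascents of an i.i.d.\ sequence whose distribution consists of atoms and of continuous pieces on disjoint intervals free of atoms. Its function $Q$ has a factor $1+\alpha y$ for each atom of mass $\alpha$, and a factor $e^{\alpha y}$ for each continuous piece of mass $\alpha$, whatever their order on the line. Our rises therefore have the same distribution as the strict ascents for atoms of masses $\alpha_l$, and we are free to rearrange these atoms. Move one atom below everything else, and spread it over a short interval. A peak never sits at the lowest value, so every peak survives and $W$ can only grow. Repeating this for each atom leads to a continuous distribution. Hence $W\lst W^*$.

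For $\epsilon\ge0$ we have thus shown $m^*\lst m_\epsilon\lst m_0$, where $m_0$ is binomial with $n$ fair trials. The substitution $\phi_i\to(-1)^i\phi_i$ shows that $m_{-\epsilon}$ is distributed as $n-m_\epsilon$, and Eq.~(\ref{eps}) follows. In particular, the persistence probability is largest at $\epsilon=1$, for every $n$ and every symmetric continuous noise. Reference~\cite{MD} observed this for the exponent in the case of uniform noise.

Finally, we return to the Ising spin glass chain $H=-\sum_iJ_{i,i+1}s_is_{i+1}$ \cite{DG,M}. Flipping an interior spin costs the energy $\phi_i+\phi_{i-1}$, where $\phi_i=2J_{i,i+1}s_is_{i+1}$. Thus $m$ counts the boundaries between domains of metastable and non-metastable spins. Reference~\cite{M} treats continuous bonds and gives all spin configurations equal weight, which corresponds to infinite temperature. In an open chain with i.i.d.\ bonds, in equilibrium at temperature $T$, the $\phi_i$ are still i.i.d.\ under the joint thermal and disorder average. Their distribution is now asymmetric, since the mean sign of $\phi_i$ at a given bond $J$ is $\tanh(|J|/T)$. For $\pm J$ or diluted bonds it also has atoms.

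Equations~(\ref{full}) and (\ref{root}) give the domain statistics in all these cases. For continuous bonds, Eq.~(\ref{mean}) gives the density of boundaries as $\frac13-\langle\Gamma^2\rangle_J$, where $\Gamma=\langle\tanh(|J'|/T)\,{\bf 1}(|J'|>|J|)\rangle_{J'}$ and $J,J'$ are independent bonds. Equation~(\ref{main}) says that for any temperature, any bond distribution and any length, the chance of finding at least a given number of boundaries never exceeds its universal infinite temperature value. Our proof uses the chain geometry throughout, and we do not know whether the same ordering holds in higher dimensions.

\end{document}
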